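\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\Max}{Max}
\DeclareMathOperator{\rk}{rk}

\title{Universal Testing Sets for Sparse Tropical Polynomials:\\ the Second-Order Term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set of points is a universal testing set if no tropical polynomial with at most $k$ monomials has roots in all of them. Grigoriev and Podolskii determined the minimal size $s(k,n)$ of such a set in $\Q^n$ up to a factor of about two, and showed that $s(k,n)=n(k-1)+1$ for $n=2$. We prove that
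$$
s(k,n)=n(k-1)+\Theta(k)\qquad\text{for all } n\ge 3,
$$
where the constants depend on neither $k$ nor $n$. In particular, the planar formula fails in every higher dimension, by an amount linear in $k$. As a consequence, $O(n^2)$ points in general position in $\R^n$ always span an empty convex polytope with $2n+1$ vertices.
\end{abstract}

\tableofcontents

\section{Introduction}

In the \emph{tropical}, or \emph{max-plus}, semiring over $\Q$ or $\R$, the sum of two numbers is their maximum and their product is their usual sum. A tropical monomial in $n$ variables is thus an affine function whose linear part has nonnegative integer coefficients. A tropical polynomial is the maximum of a nonempty finite set of monomials. Its \emph{roots} are the points where two distinct monomials attain the maximum.

These polynomials are the basic objects of tropical geometry~\cite{MS,RGST}, and many questions of classical algebra have been posed for them. One of them is identity testing for sparse polynomials. A \emph{universal testing set} for $k$ monomials is a set that contains a non-root of every polynomial with at most $k$ monomials. For classical polynomials $k$ points suffice, whatever the number of variables~\cite{GK,BT}.

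The tropical problem was introduced by Grigoriev and Podolskii~\cite{GP}. Over $\R$ they found that the answer is again $k$. For the minimal size $s(k,n)$ over $\Q$ they proved
$$
\frac{(k-1)(n+1)+1}{2}\le s(k,n)\le k(n+1)+1,\qquad s(k,2)=2k-1,
$$
and they left the precise value for $n\ge3$ open. Their lower bound comes from removing facets of the convex hull one at a time. For points in general position this uses one monomial per $n$ points. Together with the values for $n\le2$, this suggests the formula $s(k,n)=n(k-1)+1$.

\paragraph{Our results.} We show that this formula is false in every dimension $n\ge3$, and we find the order of the correction.

\begin{theorem}\label{thm:main}
There is an absolute constant $T$ such that for all $n\ge3$ and $k\ge1$
$$
n(k-1)+\lfloor k/T\rfloor+1\ \le\ s(k,n)\ \le\ n(k-1)+k.
$$
\end{theorem}

Our contribution is the lower bound, which needs no general position assumption. The upper bound is the dimension count of~\cite{GP} with one monomial normalized to zero. The constant $T$ that we obtain is very large, and we do not decide whether $s(k,n)=(n+1-o(1))k$ for fixed $n\ge3$. This question is tied to empty convex polytopes, on which our theorem also gives a bound (Corollary~\ref{cor:holes}).

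To prove the lower bound we build a polynomial with prescribed roots by repeatedly splitting a monomial into several nearby ones. A split into two produces $n$ new roots. The main step shows that a suitable split into three produces $2n+1$ new roots rather than $2n$. The danger is that two of the three monomials coincide. We rule this out using two overlapping halfspaces whose union, on the given points, is far from every halfspace. Such a pair need not exist in the plane.

Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:stable} develops the splitting procedure. Section~\ref{sec:caps} finds the two halfspaces, and Section~\ref{sec:gain} constructs the split into three. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

Let $\cA$ be the $(n+1)$-dimensional space of real affine functions on $\R^n$, let $[r]=\{1,\dots,r\}$, and let $S\subset\Q^n$ be finite. We identify two tuples in $\cA^r$ if they differ by adding the same constant to all entries.

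For a tuple $F=(f_1,\dots,f_r)$ and a \emph{perturbation} $\theta\in\R^{S\times[r]}$, let $\Max_b(F,\theta)$ be the set of indices $i$ maximizing $f_i(b)+\theta_{bi}$. We omit $\theta$ when it is zero. A point $b\in S$ has \emph{label} $i$ if this set is $\{i\}$. A point with no label is a \emph{tie}.

We say that $F$ \emph{vanishes} on $S$ if its functions are pairwise distinct and all points of $S$ are ties. In that case some tropical polynomial over $\Q$ with at most $r$ monomials has roots in all points of $S$. Indeed, prescribing two maximizers at each point defines a rational polyhedron of tuples, and its rational points are dense in it. So we may take $F$ rational. We then drop the lower of any two parallel functions, clear denominators, and add a common linear form with large integer coefficients.

The next lemma uses a device from~\cite{GP}: two monomials can cover a whole hyperplane.

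\begin{lemma}\label{lem:cut}
Let $S^+$ and $S^-$ be the parts of $S$ in the two open halfspaces bounded by a hyperplane. If tuples of lengths $k^+$ and $k^-$ vanish on $S^+$ and $S^-$, then a tuple of length $k^++k^-+2$ vanishes on $S$.
\end{lemma}

\begin{proof}
Let the hyperplane be $h=0$, with $h>0$ on $S^+$. Let $c$ exceed all values of both tuples on $S$. Add $\lambda h$ to the first tuple, subtract it from the second, and adjoin the functions $c$ and $c+h$. For large $\lambda$ the result vanishes on $S$.
\end{proof}

For $X\subseteq\R^n$ put $\rk X=1+\dim\operatorname{aff}X$, with $\rk\emptyset=0$. We use standard facts about matroids from~\cite{Sch}. In particular, the matroid union and intersection theorems give the following. Let $M$ and $N$ be matroids on a set $G$. The largest $M$-independent set that is a union of $t$ sets independent in $N$ has size
\begin{equation}\label{eq:edmonds}
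\min_{X\subseteq G}\bigl(t\rk_N X+\rk_M(G\setminus X)\bigr).
\end{equation}

\section{Stable Configurations}\label{sec:stable}

Roots that we have already obtained must survive later splits. We allow them to move from one point of $S$ to another, and we keep track only of how many points are left to each monomial.

A \emph{type} is a family $I=(I_b)_{b\in S}$ of subsets of $[r]$, each of size one or two. Put $S_i(I)=\{b: I_b=\{i\}\}$. The \emph{capacities} of $I$ are the numbers $m_i=|S_i(I)|$. Each pair $I_b=\{i,j\}$ gives a linear form $f_i(b)-f_j(b)$ on tuples, defined up to sign. There are $D=|S|-\sum_i m_i$ such forms.

A \emph{frame} is a $D$-dimensional rational linear space $W$ of tuples that contains all tuples of constants. The \emph{weight} of $I$ is the absolute value of the determinant of its forms in a fixed basis of $W$. We choose the basis so that all weights are integers. Given $m$ and $W$, a type is \emph{admissible} for $(F,\theta)$ if it has capacities $m$, has positive weight, and satisfies $I_b\subseteq\Max_b(F,\theta)$ for all $b$.

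A \emph{configuration} is a triple $(F,m,W)$ such that the functions of $F$ are pairwise distinct and some type is admissible for $(F,0)$. In a configuration at most $m_i$ points have label $i$. The \emph{deficit} of $i$ is $m_i$ minus the number of these points. The \emph{trivial configuration} has $r=1$, $m_1=|S|$ and $W=0$.

\subsection{Small perturbations}

The following lemma extends the usual wall-crossing argument for stable intersections~\cite{RGST,MS} to positive capacities. It does not require the functions to be distinct.

\begin{lemma}\label{lem:persist}
Suppose that some type is admissible for $(F,0)$, and let $U$ be a sufficiently small ball around $F$ in $F+W$. Then there are an integer $w\ge1$ and, for all small $\theta$, a multiset $\nu_\theta$ of $w$ points of $U$ with the following properties. It depends continuously on $\theta$, and for each $F'\in\nu_\theta$ some type is admissible for $(F',\theta)$.
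\end{lemma}

\begin{proof}
Consider the types $I$ with capacities $m$ and positive weight. The equations $f_i(b)+\theta_{bi}=f_j(b)+\theta_{bj}$ for the pairs of $I$ have a unique solution $F_I(\theta)\in F+W$. Call $I$ \emph{valid} at $\theta$ if it is admissible for $(F_I(\theta),\theta)$. Validity amounts to one affine inequality in $\theta$ for each $b$ and each $j\notin I_b$. The variable $\theta_{bj}$ occurs only in its own inequality, so these inequalities have independent linear parts.

The boundary hyperplanes of all these inequalities divide the space of perturbations into chambers. In a chamber, let $\tilde\nu_\theta$ consist of the points $F_I(\theta)$ for valid $I$, with the weights as multiplicities. This extends continuously to the closed chamber.

We claim that the two limits agree at a point $\theta_0$ lying on just one hyperplane. Fix $G=F_I(\theta_0)$, where $I$ is valid at $\theta_0$, and consider the types admissible for $(G,\theta_0)$. Each has at most one tight inequality. If $I$ has none, it is the only such type and is valid on both sides. Otherwise there are two cases.

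\emph{One point has three maximizers.} The types differ only in the pair chosen at this point. The other $D-1$ equations define a line. On either side of the hyperplane, the valid types correspond to the breakpoints of the maximum of the three functions on this line. Their weights are the jumps of the slope, up to a common factor. The jumps sum to the largest slope minus the smallest one, which is the same on both sides.

\emph{There are $D+1$ ties, and only $m_i-1$ points have label $i$.} The types arise by choosing a tie $b$ with $i\in\Max_b(G,\theta_0)$ and putting $I_b=\{i\}$. Let $\ell_b=0$ be the equations of the ties, written so that $f_i$ has a plus sign wherever it occurs. The signed maximal minors $\lambda_b$ of their linear parts give a combination $\sum_b\lambda_b\ell_b=\psi(\theta)$ that is constant on $F+W$. The type given by $b$ has weight $|\lambda_b|$, and for $\lambda_b\ne0$ it is valid on the side where $\psi/\lambda_b>0$. Adding a constant to $f_i$ is a direction in $W$, so the numbers $\lambda_b$ for the ties involving $i$ sum to zero. Again both sides carry the same weight.

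This proves the claim. The chambers around any point are connected through facets containing that point, so $\tilde\nu_\theta$ is continuous everywhere. Each of its points has an admissible type, because validity is a closed condition. A type admissible for $(F,0)$ is valid in some chamber adjacent to $0$, because its inequalities are independent. Hence $F\in\tilde\nu_0$. Let $w$ be its multiplicity, and let $\nu_\theta$ be the part of $\tilde\nu_\theta$ in $U$.
\end{proof}

\subsection{Splitting a monomial}

To \emph{split} $f_r$ means to pass to a configuration in which $f_r$ is replaced by several functions, its \emph{children}. Every other function has one child, with the same index and capacity. We require that whenever a child is maximal at a point of $S$, its parent was maximal there. This holds if all children are close enough to their parents. A split does not increase the deficits of the unsplit indices.

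\begin{lemma}\label{lem:split}
Let $I$ be an admissible type of a configuration, and let $P_1,\dots,P_t\subseteq S_r(I)$ be disjoint and nonempty. Let $\cE\subseteq\cA$ be a rational subspace containing the constants. Suppose that every restriction map $\cE\to\R^{P_j}$ is surjective and not injective. Then $f_r$ can be split into $t+1$ functions whose differences lie in $\cE$, with any prescribed capacities of sum $m_r-\sum_j|P_j|$.
\end{lemma}

\begin{proof}
Each restriction map has a nonconstant function in its kernel. So a generic rational hyperplane $E\subset\cE$ containing the constants still surjects onto each $\R^{P_j}$. Fix $g\in\cE\setminus E$. Choose rational subspaces $E_j\subseteq E$ that contain the constants and map isomorphically onto $\R^{P_j}$.

Append to $F$ copies $f_{r+1},\dots,f_{r+t}$ of $f_r$, and use the frame
\begin{equation}\label{eq:frame}
W'=\{(v_1,\dots,v_r,v_r+e_1,\dots,v_r+e_t): v\in W,\ e_j\in E_j\}.
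\end{equation}
Give the points of $P_j$ the pair $\{r,r+j\}$. Distribute the rest of $S_r(I)$ among $r,\dots,r+t$ according to the prescribed capacities. The matrix of the resulting type is block triangular with nonsingular diagonal blocks, so its weight is positive.

Apply Lemma~\ref{lem:persist} with $\theta_{b,r+j}=\varepsilon jg(b)$ and all other entries zero. In a tuple from $\nu_\theta$, add $\varepsilon jg$ to the function with index $r+j$. The new tuple has an admissible type without perturbation. The children of $f_r$ are distinct modulo $E$. For small $U$ and $\varepsilon>0$ all children are close to their parents, so children of different parents are distinct too.
\end{proof}

Next we show that the points left in a configuration cost at most one monomial per $n$ points, even if they are highly dependent.

\begin{lemma}\label{lem:complete}
If a configuration has $r$ functions and all its capacities are divisible by $n$, then a tuple of length $r+\sum_i m_i/n$ vanishes on $S$.
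\end{lemma}

\begin{proof}
We split the original functions of positive capacity one after another. We describe one step, writing $(F,m,W)$ for the current configuration, $r$ for the index being split, and $m_r=nt$.

The sets $S_r(I)$ for admissible $I$ are the bases of a matroid $M$ on $S$. To see this, consider two matroids. In the first, a set is independent if one can choose a pair of maximizers at each of its points so that the forms are independent on $W$. This is a matroid by Rado's theorem. In the second, a set is independent if its points can be assigned to maximizers $i\ne r$, at most $m_i$ to each. This is a transversal matroid. The union of the two has rank $|S|-m_r$. The sets $S_r(I)$ are exactly the bases of its dual that lie in $\{b:r\in\Max_b(F)\}$.

Among the flats $L$ of rank less than $n$ spanned by subsets of $S$, including $L=\emptyset$, choose one minimizing $t\rk L+\rk_M(S\setminus L)$. The minimum is at most $nt$. Apply~\eqref{eq:edmonds} on $S\setminus L$ with
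$$
\rk_N X=\min\{n,\rk(X\cup L)\}-\rk L.
$$
By the choice of $L$, the value of~\eqref{eq:edmonds} is $\rk_M(S\setminus L)$. So some basis $A$ of $M$ has the largest possible number of points outside $L$, and these points split into $t$ parts independent in $N$. Each part has at most $n-\rk L$ points.

If $L=\emptyset$, let $P_1,\dots,P_t$ be these parts and put $\cE=\cA$. Otherwise $|A\cap L|\ge t$. Then form $P_1,\dots,P_t$ by adding a different point of $A\cap L$ to each part, and let $\cE$ consist of the functions constant on $L$. This space has dimension $n+2-\rk L>|P_j|$. In both cases Lemma~\ref{lem:split} applies. Give all the remaining capacity to the child with index $r$. If $L=\emptyset$, no capacity remains.

After all steps the tuple has the stated length. Let $J$ be an admissible type for it. It remains to show that the points of $S_r(J)$ are ties, for each step with $L\ne\emptyset$.

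We first observe that an admissible type can be projected back through a split made by Lemma~\ref{lem:split}. Expand its determinant along the decomposition $W'=W\oplus E_1\oplus\dots\oplus E_t$. A nonzero term partitions the points carrying pairs into sets $R_0,\dots,R_t$, whose forms are nonsingular on $W,E_1,\dots,E_t$ respectively. For $j\ge1$ we have $|R_j|=|P_j|$, and all pairs on $R_j$ contain $r+j$. Assign $\{r\}$ to the points of $R_1,\dots,R_t$, and elsewhere replace children by parents. The result is admissible for the configuration before the split.

Project $J$ back through the later steps, and then through the step under consideration. The former projections do not change $S_r(J)$ and create no new occurrences of the indices $r,\dots,r+t$. So we obtain a basis $S_r(J)\cup R_1\cup\dots\cup R_t$ of $M$, where the final function $f_{r+j}$ is maximal on $R_j$.

The functions in $E_j$ are constant on $L$, so each $R_j$ with $j\ge1$ has at most one point in $L$. On the other hand, a basis has at most $|A\setminus L|=\sum_j(|P_j|-1)$ points outside $L$. Hence each of these $R_j$ meets $L$, and $S_r(J)\subseteq L$.

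If $S_r(J)\ne\emptyset$, then each of the final functions $f_r$ and $f_{r+1}$ is maximal somewhere on $L$. Their difference is constant on $L$, since by~\eqref{eq:frame} the later steps change it only by elements of $E_1$. Therefore they agree on $L$, and all points of $S_r(J)$ are ties.
\end{proof}

\section{Unions of Two Halfspaces}\label{sec:caps}

A \emph{cap} of a finite set $A\subset\R^n$ is a set $\{b\in A:h(b)>0\}$ with $h\in\cA$. We may always take $h$ injective and nowhere zero on $A$. For $Z\subseteq A$ let $\delta(Z)$ be the least size of the symmetric difference between $Z$ and a cap. Note that $\delta(A\setminus Z)=\delta(Z)$.

\begin{lemma}\label{lem:caps}
For every $B\ge6$ there is $C$ such that the following holds for all $n\ge3$. If $|A|\ge Cn$ and no hyperplane contains more than $6n$ points of $A$, then there are caps $X,Y$ with $X\cap Y\ne\emptyset$ and $\delta(X\cup Y)>Bn$.
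\end{lemma}

\begin{proof}
Put $u=Bn$ and suppose that there are no such caps. Passing to nearest caps gives
\begin{equation}\label{eq:union}
|Z\cap Z'|>\delta(Z)+\delta(Z')\ \Longrightarrow\ \delta(Z\cup Z')\le\delta(Z)+\delta(Z')+u.
\end{equation}
We use the following consequence. Let $Z,Z'$ be disjoint with $\delta(Z),\delta(Z')\le a$, and put $R=A\setminus(Z\cup Z')$. Suppose that a cap $H$ and its complement each contain more than $2a+u$ points of $Z$ and of $Z'$. Then
\begin{equation}\label{eq:rest}
\delta(R\setminus H),\ \delta(R\cap H)\le 2a+2u.
\end{equation}
Indeed, two applications of~\eqref{eq:union} bound $\delta(H\cup Z\cup Z')$, and the same holds with $A\setminus H$ in place of $H$.

We claim that $\delta(X\cup Y)\le30u$ for all caps $X,Y$. We may assume that they are disjoint and that $X$, $Y$ and $R=A\setminus(X\cup Y)$ each have more than $30u$ points. Since $n\ge3$, the ham sandwich theorem~\cite{Mat} gives a hyperplane bisecting these three sets. It contains at most $u$ points, so more than $14u$ points of each set lie strictly on each side. By~\eqref{eq:rest} with $a=0$, it divides $R$ into parts $R_1,R_2$ with $\delta(R_i)\le2u$.

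Now bisect $R_1$, $R_2$ and $X$ by a second hyperplane. Each side has more than $6u$ points of each $R_i$. By~\eqref{eq:rest} with $a=2u$, this hyperplane divides $X\cup Y$ into parts $Z_1,Z_2$ with $\delta(Z_i)\le6u$. Also $|Z_i\cap X|>14u$. Two applications of~\eqref{eq:union} give $\delta(Z_1\cup X\cup Z_2)\le14u$, which proves the claim. Hence for all $Z,Z'\subseteq A$
\begin{equation}\label{eq:boolean}
\delta(Z\cup Z'),\ \delta(Z\cap Z')\le\delta(Z)+\delta(Z')+30u.
\end{equation}

We contradict this by counting. Move $A$ slightly to a set $A'$ in general position, and identify their subsets. If the move is small enough, every cap of $A$ is a cap of $A'$, and every cap of $A'$ has $\delta\le u$. The latter holds because a limit of normalized affine functions vanishes at no more than $6n$ points of $A$.

Cut $A'$ by two parallel hyperplanes into three slabs of nearly equal size. Consider the sets $Z=Z_1\cup Z_2\cup Z_3$, where $Z_i$ is a cap of the $i$-th slab. Each is built from seven caps of $A'$ by six unions and intersections. By~\eqref{eq:boolean} it differs from a cap of $A'$ in at most $187u$ points.

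Write $|A|=\tau n$, with $\tau$ large. A set of $t$ points in general position has $2\sum_{i\le n}\binom{t-1}{i}$ caps~\cite{Cov}. So there are at least $(\tau/4)^{3n}$ sets $Z$, while $A'$ has at most $(6\tau)^n$ caps.

Next we bound the number of caps of a slab that differ from a fixed subset $G$ in at most $187u$ points. We use the sampling method of Clarkson and Shor~\cite{CS}. Caps correspond to chambers of the arrangement of hyperplanes $\{h:h(b)=0\}$ in $\cA$. Each chamber has an extreme ray. Each ray lies on exactly $n$ hyperplanes and in $2^n$ closed chambers. Consider the inequalities $h(b)\ge0$ for $b\in G$ and $h(b)\le0$ for the other points of the slab. The rays of the chambers being counted violate at most $187u$ of them.

Keep each inequality independently with probability $1/2$. With probability at least $2^{-n-187u}$, a given such ray lies in a one-dimensional face of the resulting cone. By the Upper Bound Theorem~\cite{Mat}, these faces contain at most $2\binom{|A|}{\lfloor n/2\rfloor}\le2(6\tau)^{n/2}$ rays. So the number of caps in question is at most $2^{2n+187u+1}(6\tau)^{n/2}$. Altogether
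$$
(\tau/4)^{3n}\le(6\tau)^n\bigl(2^{2n+187Bn+1}(6\tau)^{n/2}\bigr)^3.
$$
Taking $n$-th roots bounds $\tau^{1/2}$ in terms of $B$ alone. This is a contradiction for large $C$.
\end{proof}

\section{Gaining an Extra Root}\label{sec:gain}

We need a vanishing statement for integral cohomology with compact supports. Its proof is a nerve argument of the kind used for colorful Helly theorems~\cite{KM}.

\begin{lemma}\label{lem:top}
Let $V'\subseteq V$ be open convex polyhedra in $\R^d$, possibly empty. Let each of $O_1,\dots,O_t$ be a finite union of pairwise disjoint open convex polyhedra. Then
$$
H^j_c\bigl(V\setminus(V'\cup O_1\cup\dots\cup O_t)\bigr)=0\qquad\text{for } j<d-t.
$$
\end{lemma}

\begin{proof}
Assume $V\ne\emptyset$ and put $G=V\cap(V'\cup O_1\cup\dots\cup O_t)$. By Poincar\'e--Alexander duality the group in question is $H_{d-j}(V,G)\cong\tilde H_{d-j-1}(G)$. The convex pieces of the sets $V\cap O_i$ have a nerve $K$ of dimension at most $t-1$. If $V'$ is nonempty, adding it attaches a cone over a subcomplex $K'$. By the nerve theorem, $\tilde H_i(G)$ is $\tilde H_i(K)$ or $H_i(K,K')$. Both vanish for $i\ge t$.
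\end{proof}

\begin{lemma}\label{lem:gain}
For every integer $B\ge6$ there is an integer $C(B)\ge B$ such that the following holds for all $n\ge3$. Suppose that no hyperplane contains more than $6n$ points of $S$. Let $(F,m,W)$ be a configuration in which $m_r\ge C(B)n$ and the deficit of $r$ is at most $Bn$. Then $f_r$ can be split into three functions with capacities $\mu_1,\mu_2,\mu_3\ge Bn$ such that
$$
\mu_1+\mu_2+\mu_3=m_r-2n-1,\qquad n\mid\mu_1,\qquad n\mid\mu_2.
$$
The deficit of each of the three exceeds the deficit of $r$ by at most $18n$.
\end{lemma}

\begin{proof}
Put $u=Bn$, and let $A$ be the set of points with label $r$. Thus $m_r-u\le|A|\le m_r$. Apply Lemma~\ref{lem:caps} with $20B$ in place of $B$. We get $h_1,h_2\in\cA$, injective and nowhere zero on $A$, and a point $z\in A$ where both are positive. They partition $A$ into
$$
Q_1=\{h_1>0\},\qquad Q_2=\{h_1<0<h_2\},\qquad Q_3=\{h_1<0,\ h_2<0\},
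$$
with $\delta(Q_3)>20u$. Comparing $Q_3$ with the caps $\{h_2<0\}$, $\{h_1<0\}$ and $\emptyset$ shows that $|Q_j|>20u$ for all $j$. For $j=1,2$ choose a multiple $\mu_j$ of $n$ with $|Q_j|+u<\mu_j\le|Q_j|+2u$. This determines $\mu_3$, and $\mu_3\ge|Q_3|-5u$.

The children of $f_r$ will have the form $f'_r+\varepsilon q_j$, where $q$ belongs to the affine space
$$
E=\{(q_1,q_2,q_3)\in\cA^3: q_3=0,\ q_2(z)=1\},\qquad \dim E=2n+1.
$$
In Steps 1--3 the labels and ties of $q$ refer to the set $A$ and to a small generic perturbation $\zeta$. By genericity, every $q\in E$ has at most $2n+1$ ties. Let $a_j(q)$ be the number of points with label $j$. Call $j$ \emph{light} for $q$ if $a_j(q)<\mu_j-u$.

\medskip\noindent\emph{Step 1. A rectangle in $E$.}
Choose $\alpha_0>0$ so that $h_1+\alpha_0$ is positive at exactly $7u$ points of $Q_2\cup Q_3$. Choose $\beta_0>0$ so that $h_2+\beta_0$ is positive at exactly $7u$ points of $Q_3$. We may assume that neither function has a zero on $A$. Delete these at most $14u$ points from the sets $Q_j$, and call the resulting sets $Q_j^\circ$. Then $|Q_j^\circ|>6u$ and $z\in Q_1^\circ$. For a large fixed $\Lambda$ put
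$$
q^{\alpha,\beta}=\frac{\bigl(\Lambda(h_1+\alpha),\ h_2+\beta,\ 0\bigr)}{h_2(z)+\beta},\qquad 0\le\alpha\le\alpha_0,\quad 0\le\beta\le\beta_0.
$$
Throughout this rectangle the points of $Q_j^\circ$ have label $j$. On its sides we have the following.
\begin{itemize}
\item If $\alpha=0$, then $a_1=|Q_1|$, so $1$ is light.
\item If $\beta=0$, then $a_2\le|Q_2|$, so $2$ is light.
\item If $\beta=\beta_0$, then $a_3\le|Q_3|-7u$, so $3$ is light.
\item If $\alpha=\alpha_0$, then $a_2+a_3\le|Q_2|+|Q_3|-7u<\mu_2+\mu_3-2u$, so $2$ or $3$ is light.
\end{itemize}

\noindent\emph{Step 2. A compact region.}
Let $\Gamma(q)$ be the sum over $A$ of the gaps between the largest and the second largest of the three perturbed values. Fix a number $\Gamma_0$ that bounds $\Gamma$ on the rectangle for all small $\zeta$. Let $\Omega$ consist of those $q\in E$ for which $\Gamma(q)\le\Gamma_0$ and, for each $j$, every point of $Q_j^\circ$ either has label $j$ or is a tie. This is a closed polyhedral set containing the rectangle.

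The set $\Omega$ is bounded, uniformly in $\zeta$. Otherwise, take an unbounded sequence with constant labels, normalize it, and pass to a limit $q\ne0$ with $q_3=0$. Since $\Gamma$ is bounded on the sequence, all points of $A$ are ties of the unperturbed limit. Moreover, $q_j$ is maximal at no fewer than $|Q_j^\circ|-2n-1>12n$ points. So each $q_j$ agrees with another $q_{j'}$ at more than $6n$ points, and hence identically. Then all three functions are equal, a contradiction.

Let $\Omega^*\subseteq\Omega$ consist of those $q$ that have a light index or at least $2n-1$ ties. It is closed and contains the boundary of the rectangle.

Partition $\Omega\setminus\Omega^*$ into strata according to the set $P$ of ties and the labels outside $P$. Fix a stratum, and let $V\subseteq E$ be the open convex polyhedron on which the points outside $P$ have the given labels. The sum of the gaps at these points is concave on $V$. So the set $V'\subseteq V$ where this sum exceeds $\Gamma_0$ is open and convex. The stratum is obtained from $V$ by deleting $V'$ and, for each $b\in P$, the three disjoint open convex sets on which $b$ has a label. As $|P|\le2n-2$, Lemma~\ref{lem:top} shows that $H^2_c$ of the stratum vanishes.

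The strata with at most $t$ ties form an open subset of $\Omega\setminus\Omega^*$. Each stratum with exactly $t$ ties is open in the union of all such strata. The long exact sequences of this filtration give
$$
H^2(\Omega,\Omega^*)=H^2_c(\Omega\setminus\Omega^*)=0.
$$
So $H^1(\Omega)\to H^1(\Omega^*)$ is surjective. Consequently, \emph{every continuous map from $\Omega^*$ to a circle has degree zero on the boundary of the rectangle.}

\medskip\noindent\emph{Step 3. A degree argument.}
Take $U$, $w$ and $\nu$ from Lemma~\ref{lem:persist}. For $F'\in U$ and $q\in\Omega$, consider at each $b\in S$ the $r+2$ values
\begin{equation}\label{eq:values}
f'_i(b)+\eta_{bi}\quad(i<r),\qquad f'_r(b)+\varepsilon\bigl(q_j(b)+\zeta_{bj}\bigr)\quad(j=1,2,3).
\end{equation}
We call the last three indices \emph{new}. Using the uniform bound on $\Omega$, fix $U$ and then $\varepsilon>0$ small enough that children stay close to their parents and $\nu_{\theta(q)}$ below is defined. Then take $(\eta,\zeta)$ small and generic. Genericity ensures that any consistent system of tie equations on $(F+W)\times E$, with at most one equation per point, has independent linear parts. In particular,~\eqref{eq:values} has at most $D+2n+1$ ties.

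Define $\theta(q)$ by $\theta_{bi}=\eta_{bi}$ for $i<r$ and $\theta_{br}=\varepsilon\max_j(q_j(b)+\zeta_{bj})$. Let $F'\in\nu_{\theta(q)}$, and let $I$ be admissible for $(F',\theta(q))$. In~\eqref{eq:values}, at most $m_i$ points have label $i$, for each $i<r$. The set $S_r(I)$ has size $m_r$ and contains both $A$ and all points with new labels. Hence the numbers $c_j$ of points with the new label $j$ satisfy
\begin{equation}\label{eq:counts}
c_j\le a_j(q)+u,\qquad c_1+c_2+c_3\le m_r-\#\{\text{ties of }q\}.
\end{equation}

We claim that $c_j\le\mu_j$ for all $j$, for some $q\in\Omega^*$ and some $F'\in\nu_{\theta(q)}$. Suppose not. At each point of $S$, take the amount by which the $j$-th new value exceeds all other values in~\eqref{eq:values}, or zero if it does not exceed them. Let $g_j(F',q)$ be the $(\mu_j+1)$-th largest of these numbers. This function is continuous, and it vanishes exactly when $c_j\le\mu_j$. By assumption, $g=(g_1,g_2,g_3)\ne0$ for $q\in\Omega^*$ and $F'\in\nu_{\theta(q)}$.

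By~\eqref{eq:counts}, $g_j=0$ whenever $j$ is light. If $q$ has at least $2n-1$ ties, then $\sum c_j\le\sum\mu_j+2$, so again some $g_j$ vanishes. Thus $\varphi=g/(g_1+g_2+g_3)$ takes values in the boundary of the standard triangle. Identify this boundary with $\R/\Z$ so that $(0,0,1)$ is $0$, $(0,1,0)$ is $1/2$, and the side $g_1=0$ is $[0,1/2]$. We get a continuous map
$$
\Phi\colon\Omega^*\to\R/\Z,\qquad \Phi(q)=\sum_{F'\in\nu_{\theta(q)}}\varphi(F',q).
$$
By Step 1, all $w$ summands equal $0$ at the corner $(0,0)$ and equal $1/2$ at the corner $(0,\beta_0)$. They lie in $[0,1/2]$ on the side $\alpha=0$, and in $[1/2,1]$ on the other three sides. So $\Phi$ has degree $\pm w\ne0$ on the boundary of the rectangle. This contradicts Step 2 and proves the claim.

For the pair $(F',q)$ given by the claim,~\eqref{eq:values} has at least
$$
|S|-\sum_{i<r}m_i-\sum_j\mu_j=D+2n+1
$$
ties. So equality holds, and the labels occur exactly $m_1,\dots,m_{r-1},\mu_1,\mu_2,\mu_3$ times. Choosing two maximizers at each tie gives a type $J$ with these capacities and with independent forms. Since $c_j=\mu_j$, no index is light. Hence $q$ has at least $2n-1$ ties.

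The graph formed by the pairs of $J$ is connected. It is connected after the new indices are identified, since otherwise adding a constant on one component would give a nonzero vector of $W$ annihilated by all the forms. The new indices are connected to each other, since at least $2n-1>n+1$ pairs lie among them, and one pair of indices supports at most $n+1$ independent forms.

Therefore the common kernel of the forms of $J$ meets the space of constant tuples trivially. Choose a rational complement of this kernel containing the constant tuples. It is a frame in which $J$ has positive weight.

\medskip\noindent\emph{Step 4. Removing the perturbation.}
Let $(\eta,\zeta)\to0$. Pass to a subsequence along which $J$ is constant and $(F',q)$ converges, and write $(F',q)$ for the limit. Then $J$ is admissible for
$$
(f'_1,\dots,f'_{r-1},\ f'_r+\varepsilon q_1,\ f'_r+\varepsilon q_2,\ f'_r+\varepsilon q_3).
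$$
It remains to check that $q_1,q_2,q_3$ are distinct. Note that a label of the limit is also a label of all late terms of the sequence.

We have $q_2\ne q_3$, since $q_2(z)=1$. If $q_1=q_3$, then $z$ has label $2$, which is impossible because $z\in Q_1^\circ$. Suppose that $q_1=q_2$. Then the points with label $3$ form the cap $X=\{q_3>q_2\}$ of $A$. It avoids $Q_1^\circ\cup Q_2^\circ$. We have $q_3\ge q_2$ at all but $2n+1$ points of $Q_3^\circ$, with equality at no more than $6n$ points. Hence
$$
|X\triangle Q_3|\le14u+(2n+1)+6n\le16u,
$$
contrary to $\delta(Q_3)>20u$.

Finally, all points of $A$ outside the three sets $\{q_j=q_{j'}\}$ have new labels. So the three new deficits sum to at most $m_r-|A|+18n$.
\end{proof}

\section{Bounds on Universal Testing Sets}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $T=C(C(31))+1$, with $C(\cdot)$ from Lemma~\ref{lem:gain}, and let
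$$
\sigma(k)=n(k-1)+\lfloor k/T\rfloor.
$$
For the lower bound we show by induction on $k$ that a tuple of length at most $k$ vanishes on any $S\subset\Q^n$ with $|S|\le\sigma(k)$. For $k=1$ the set is empty. For $k>1$, add points so that $|S|=\sigma(k)$.

Suppose first that some hyperplane contains more than $6n$ points of $S$. Let $S^\pm$ be the parts strictly on its two sides, and let $k^\pm\ge1$ be minimal with $\sigma(k^\pm)\ge|S^\pm|$. Then $\sigma(k^\pm)\le|S^\pm|+n$, so
$$
\sigma(k^++k^-+2)\le\sigma(k^+)+\sigma(k^-)+3n+2\le|S^+|+|S^-|+5n+2\le\sigma(k).
$$
Thus $k^++k^-+2\le k$, and we finish by induction and Lemma~\ref{lem:cut}.

From now on every hyperplane contains at most $6n$ points of $S$. Put $d=\lfloor k/T\rfloor$. If $d=0$, apply Lemma~\ref{lem:complete} to the trivial configuration. Otherwise write $k=\sum_{i=1}^d(t_i+1)$ with all $t_i\ge T-1$. Then $|S|=\sum_i(nt_i+1)+n(d-1)$.

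Starting from the trivial configuration, apply Lemma~\ref{lem:split} $d-1$ times, with $t=1$, $\cE=\cA$ and a set $P_1$ of $n$ affinely independent points. Such points exist whenever the capacity being split exceeds $6n$. We obtain a configuration with $d$ functions and capacities $nt_i+1$. It has the following property:
\begin{quote}
$(*)$ for every nonempty $R\subseteq[d]$, at most $6n(|R|-1)$ points have two maximizers in $R$.
\end{quote}
Indeed, each split preserves this property. If $R$ contains both new children, it has $|R|-1$ parents. A point with two maximizers in $R$ then either had two maximizers among these parents or lies on the hyperplane where the two children agree. For other sets $R$, the bound is inherited from the parents.

Lemma~\ref{lem:gain} requires a small deficit, so we first move the surplus units of capacity to suitable indices. Call $i$ \emph{good} if its deficit is at most $12n$. Fix an admissible type $I$. The deficit of $i$ is the number of ties in $S_i(I)$. Build a network with the following arcs:
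\begin{itemize}
\item from the source to each $i\in[d]$, carrying at most one unit;
\item from $i$ to each tie $b\in S_i(I)$, carrying at most one unit;
\item from each such $b$ to each of its maximizers, with no bound;
\item from each good $i$ to the sink, carrying at most two units.
\end{itemize}
Consider a finite cut. Let $R$ be the set of indices on the source side, and suppose that $x$ of them are not good. By $(*)$, at least $12nx-6n|R|$ ties in $\bigcup_{i\in R}S_i(I)$ have a maximizer outside $R$. So the cut has value at least
$$
(d-|R|)+2(|R|-x)+6n\max\{0,\,2x-|R|\}\ \ge\ d.
$$
Hence there is an integral flow of value $d$.

Whenever this flow passes along $i\to b\to j$, change $I_b$ from $\{i\}$ to $\{j\}$. The pairs do not change, so we still have a configuration. Its capacities are $nt_i+\gamma_i$, where $\gamma_i\in\{0,1,2\}$ is the flow from $i$ to the sink and $\sum_i\gamma_i=d$. If $\gamma_i>0$, the deficit of $i$ is at most $12n+1$.

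For each $i$ with $\gamma_i>0$, apply Lemma~\ref{lem:gain} with $B=C(31)$. The third child has deficit at most $31n$. Its capacity is at least $C(31)n$ and is congruent to $\gamma_i-1$ modulo $n$. If $\gamma_i=2$, apply the lemma again to this child, with $B=31$. None of these splits increases the deficits of other indices.

After these $d$ splits there are $3d$ functions. All capacities are divisible by $n$, and their sum is
$$
n(k-d)+d-(2n+1)d=n(k-3d).
$$
Lemma~\ref{lem:complete} now gives a tuple of length $k$ vanishing on $S$. This proves the lower bound.

For the upper bound we recall the argument of~\cite{GP}. Let $s=(n+1)(k-1)+1$ and $r\le k$. Consider the tuples of $r$ distinct functions with $f_r=0$, together with $s$ points that are ties. Each point lies on one of finitely many hyperplanes determined by the tuple. So these data form a semialgebraic set of dimension at most $(n+1)(k-1)+s(n-1)<sn$. Its projection to $(\R^n)^s$ is nowhere dense. A rational point outside the projections for all $r\le k$ gives a universal testing set.
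\end{proof}

\begin{remark}
For small $k$ there need be no gain: the $2n+1$ points $0,\pm e_1,\dots,\pm e_n$ form a universal testing set for three monomials. Suppose that all of them are roots, and let $f_1\ne f_2$ be maximal at $0$. We may assume $f_1(e_i)>f_2(e_i)$ for some $i$. Then the third monomial must equal $f_1$ at $e_i$ and $f_2$ at $-e_i$. This makes it larger than both at $0$, a contradiction.
\end{remark}

We conclude with an application to discrete geometry. An \emph{$\ell$-hole} of a set in general position consists of $\ell$ of its points in convex position whose convex hull contains no other point of the set. Valtr~\cite{Val} proved that every sufficiently large such set in $\R^n$ has a $(2n+1)$-hole. His bound on the number of points is the Erd\H{o}s--Szekeres number for $4n+1$ points in convex position; see also~\cite{Scheu}.

\begin{corollary}\label{cor:holes}
For $n\ge3$, every set of $Tn(n+1)+1$ points in general position in $\R^n$ has a $(2n+1)$-hole.
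\end{corollary}

\begin{proof}
A small move makes the points rational without changing the holes. For $k=T(n+1)$ their number is $nk+1=\sigma(k)$, so a tuple of length at most $k$ vanishes on them. Every point has two maximizers, so some function is maximal at more than $2n$ points. The region where it is maximal is convex, and it has no ties in its interior. So all points of the set in this region lie on its boundary. By general position, any $2n+1$ of them form a hole.
\end{proof}

By the same argument, an inequality $s(k,n)>(n+\frac12)k+1$ for a single $k$ would give a $(2n+2)$-hole in every large set in general position. So a proof that $s(k,n)=(n+1-o(1))k$ would also have to improve the size of the holes in Valtr's theorem.

\end{document}
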